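# Logarithmic Expansion Law for Hot Bubbles in Any Dimension, and Its Transition at Linear Heat Conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an expansion law for a hot gas bubble that cools by conduction at constant pressure. The law holds in every dimension, for every heat conductivity $T^\nu$ with $\nu>-1$, and for a wide class of rapidly decaying temperature tails, including exponential and Gaussian ones. It gives the radius of the bubble core up to an error that is small compared with the decay length of the tail. The coefficient of the logarithmic correction is $4/(3-\nu)$ for $\nu\le1$ and $1+\nu$ for $\nu\ge1$. At $\nu=1$ the edge of the bubble changes from a smooth traveling wave to a sharp jump. The formal result of Meerson, Sasorov and Sekimoto is obtained, with its constant, as one special case.

---

Logarithmic corrections to a scaling law are usually found by formal matching, one problem at a time. It is then hard to tell which features of the answer are universal. The aim of this work is to settle that question, with proofs, for the conductive cooling of a hot region in a gas.

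At small Mach number the pressure is uniform, the scaled density is $\rho=1/T$, and the temperature obeys [1]

$$\partial_tT=T^2\,\nabla\cdot(T^{\nu-1}\nabla T),\qquad x\in\mathbb R^N. \tag{1}$$

Slabs, cylinders and spheres correspond to $N=1,2,3$. We allow any $N\ge1$ and any $\nu>-1$, and put $\gamma=1/(1+\nu)$. The thermal diffusivity $\chi=T^{1+\nu}$ and the density satisfy

$$\partial_t\chi=\chi\Delta\chi-\gamma|\nabla\chi|^2,\qquad \partial_t\rho=\Delta\Phi(\rho),\quad \Phi'(\rho)=\rho^{-1-\nu}. \tag{2}$$

For $0\le\beta<1/2$ there are similarity solutions

$$\chi=t^{-1}\Lambda^2\,\theta_\beta(\xi),\qquad \xi=|x|/\Lambda,\qquad \Lambda\propto t^\beta, \tag{3}$$

whose profile is determined by

$$\theta\Big(\theta''+\frac{N-1}{\xi}\theta'\Big)-\gamma\theta'^2+(1-2\beta)\theta+\beta\xi\theta'=0,\qquad\theta(0)=1,\ \ \theta'(0)=0. \tag{4}$$

A power-law tail of the initial temperature selects some $\beta>0$ [1]. The case $\beta=0$ describes a bubble of fixed size: $\theta_0$ vanishes at a finite point $\xi_*$, and we extend it by zero.

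Meerson, Sasorov and Sekimoto [2] treated $N=1$, $\nu=0$ and the tail $T(x,0)\simeq ce^{-k|x|}$. By formally matching a core to a traveling wave, they found for the half-width $R$ of the core

$$kR=\tau-\tfrac23\ln\frac{\tau}{4\pi}+\ln(ck^2)+B+o(1),\qquad\tau=\ln t,\quad B=-0.514\ldots \tag{5}$$

The sharpest rigorous estimates we know for rapidly decaying tails are due to Fila and Winkler [3]. For $\nu>0$ and tails $\exp(-k|x|^m)$, they place $t\sup\chi$ between multiples of $\tau^{2/m}$ and $\tau^{2/m+\delta}$, for any $\delta>0$. The same authors used the solutions (3) as barriers for algebraic tails [4]. Constancy of the support for Eq. (2) is studied in Ref. [5], and convergence to the fixed-size solution in a bounded domain, for $\nu>1$, in Ref. [6]. In a slab, the mass coordinate turns Eq. (1) into a porous-medium-type equation with a borderline tail, of a kind studied at leading order in Ref. [7].

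We now state our result. Let $T(x,0)$ be continuous and positive, with

$$\chi(x,0)=[1+o(1)]\,e^{-\phi(|x|)}\quad\text{as }|x|\to\infty.$$

Assume that $\phi$ is $C^2$ and that $\sigma(r)=r\phi'(r)$ satisfies, for large $r$,

$$\sigma\to\infty,\qquad 0\le r\sigma'=o(\sigma^2/\ln^2\sigma). \tag{6}$$

Examples are $\phi=kr^m+n\ln r+\text{const}$ with $k,m>0$, as well as $\phi=e^r$ and $\phi=\ln^2r$. Only the tail has to be symmetric. Let $T$ be the bounded positive classical solution of Eq. (1). Define $s$, $\ell$ and the core radius $R$ by

$$t\,e^{-\phi(s)}=s^2,\qquad \ell=1/\phi'(s),\qquad R=\xi_*\sqrt{t\,\chi(0,t)}, \tag{7}$$

and write $\sigma=\sigma(s)=s/\ell$. The following statements hold as $t\to\infty$.

(i) *Core.* The difference $\chi(x,t)/\chi(0,t)-\theta_0(\xi_*|x|/R)$ tends to zero uniformly in $x$, and

$$\boxed{\;R=s+\ell\,\big[\omega\ln\sigma+C_*+o(1)\big],\qquad \omega=\begin{cases}4/(3-\nu),&-1<\nu\le1,\\ 1+\nu,&\nu\ge1.\end{cases}\;} \tag{8}$$

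The constant $C_*$ depends only on $N$ and $\nu$, and is given in Eq. (21).

(ii) *Smooth edge.* If $\nu<1$, then at $|x|=s+\ell(2\ln\sigma+z)$ we have $t\chi/\ell^2\to V(z)$, locally uniformly in $z$. Here $V$ is the traveling wave (24).

(iii) *Sharp edge.* If $\nu\ge1$, then at $|x|=r_f+\ell z$ the ratio $T(x,t)/T(x,0)$ tends to $\infty$ for $z<0$ and to $1$ for $z>0$. The jump is located at

$$r_f=\begin{cases}s+\ell\,(2\ln\sigma+\ln\ln\sigma),&\nu=1,\\ s+(1+\nu)\,\ell\ln(\gamma W\sigma),&\nu>1,\end{cases} \tag{9}$$

with the constant $W$ of Eq. (11).

(iv) *Periphery.* There is a constant $L$ such that $T(x,t)/T(x,0)\to1$ uniformly in $|x|\ge s\,\sigma^{L/\sigma}$.

The proof has two parts. We first find the behavior of the profiles $\theta_\beta$ as $\beta\to0$. We then trap the true solution between two similarity solutions whose exponent $\beta$ is chosen anew for each observation time. Below, $K$ denotes constants that depend only on $N$ and $\nu$.

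Consider first the profile equation. In the variables $Y=\xi^2/\theta$ and $q=2-\xi\theta'/\theta$, Eq. (4) becomes

$$Yq\,\frac{dq}{dY}=Q(q)+Y(1-\beta q),\qquad d\ln\xi=\frac{dY}{Yq}, \tag{10}$$

where

$$Q=(1-\gamma)(q^2-4)-b(q-2),\qquad b=N+2-4\gamma.$$

The solution $q_\beta$ starts as $2+(1-2\beta)Y/N+\dots$. It stays above $2$, because the right side of the first equation is positive at $q=2$. It exists for all $Y>0$, because $dq/dY$ grows at most linearly in $q$. In particular, $\theta_\beta$ is decreasing.

For $\beta=0$ the function $E=(q_0^2-4)/2$ obeys

$$Y\frac{dE}{dY}=\Big[2-2\gamma-\frac{2b}{q_0+2}\Big]E+Y.$$

The bracket is bounded, so $E\ge Y/K$ and $q_0\ge\sqrt Y/K$. The homogeneous solution therefore behaves as $Y^{2-2\gamma}[1+O(Y^{-1/2})]$ at infinity. Variation of constants then gives, for some $\mu>0$ and $W>0$,

$$q_0^2=\begin{cases}\dfrac{2Y}{2\gamma-1}\,[1+O(Y^{-\mu})],&\nu<1,\\[2mm] 2Y\,[\ln Y+O(1)],&\nu=1,\\[1mm] W^2Y^{2-2\gamma}\,[1+O(Y^{-\mu})],&\nu>1.\end{cases} \tag{11}$$

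Thus $\xi_0(Y)$ has a finite limit $\xi_*$, at which $\theta_0$ vanishes. Moreover, $\ln(\xi_*/\xi_0)\sim1/(jq_0)$ with $j=\max(\frac12,1-\gamma)$.

Next we compare $q_\beta$ with $q_0$. The difference $w=(q_0^2-q_\beta^2)/2$ satisfies the exact equation

$$Y\frac{dw}{dY}=H_\beta w+\beta Yq_\beta,\qquad H_\beta=2-2\gamma-\frac{2b}{q_0+q_\beta}.$$

Near $Y=0$ the homogeneous solution behaves as $Y^{1-N/2}$, whereas $w=O(Y)$. Hence

$$w=\beta\int_0^Y\exp\Big(\int_{Y'}^YH_\beta\frac{dY''}{Y''}\Big)q_\beta(Y')\,dY'>0, \tag{12}$$

and so $2<q_\beta<q_0$. Let $w_0$ be the integral in Eq. (12) evaluated at $\beta=0$, and define

$$w_0=Y^{2-2\gamma}\xi_0^{-b}\int_0^YY'^{\,2\gamma-2}\xi_0^{\,b}\,q_0\,dY',\qquad D=\frac{w_0}{q_0^3},\qquad I(Y)=\int_0^YD\,\frac{dY'}{Y'}. \tag{13}$$

As $Y\to0$ we have $w_0\sim4Y/N$. As $Y\to\infty$, Eq. (11) gives $w_0\sim Yq_0/(2\gamma-1+j)$. The relative error here is a negative power of $Y$ for $\nu\ne1$, and $O(1/\ln Y)$ for $\nu=1$. It follows that $w_0\le KYq_0$, that $D$ is bounded, and that

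$$I(Y)=I_*+o(1)+\begin{cases}\dfrac{2\gamma-1}{4\gamma-1}\ln Y,&\nu<1,\\[2mm] \ln\ln Y,&\nu=1,\\ 0,&\nu>1.\end{cases} \tag{14}$$

This defines the constant $I_*$. For $\nu<1$ the coefficient of $\ln Y$ equals $1-\omega/2$.

The small parameter of the comparison is $\epsilon(Y)=\beta Y/q_0(Y)$. By Eq. (11) it is comparable to an increasing function, and $\int_0^Y\epsilon\,dY'/Y'\le K\epsilon(Y)$. We use the inequality

$$|H_\beta-H_0|\le|b|\,(q_0-q_\beta)/q_0^2$$

twice. First, since $q_0-q_\beta<q_0-2$, it shows that $\int_0^\infty|H_\beta-H_0|\,dY/Y\le K$. Equation (12) then gives $w\le K\beta w_0$, and therefore

$$0<1-q_\beta/q_0\le2w/q_0^2\le K\epsilon. \tag{15}$$

Second, with Eq. (15) inserted, it shows that $\int_0^Y|H_\beta-H_0|\,dY'/Y'\le K\epsilon(Y)$. So, wherever $\epsilon$ is below a small fixed constant, $w=\beta w_0[1+O(\epsilon)]$ and

$$\frac1{q_\beta}-\frac1{q_0}=\frac{2w}{q_0q_\beta(q_0+q_\beta)}=\beta D\,[1+O(\epsilon)].$$

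Integrating with respect to $\ln Y$, we obtain

$$\frac1\beta\ln\frac{\xi_\beta(Y)}{\xi_*}=I(Y)-\frac{1+o(1)}{j\beta q_0(Y)}+O(\epsilon), \tag{16}$$

where $o(1)$ refers to $Y\to\infty$.

Now turn to the tail of the profile, for small $\beta>0$. The parameter $\epsilon$ reaches order one at $Y\approx Y_\beta$, where

$$Y_\beta=\beta^{-2}\ \ (\nu<1),\qquad Y_\beta=\beta^{-2}\ln(1/\beta)\ \ (\nu=1),\qquad Y_\beta=\beta^{-1/\gamma}\ \ (\nu>1).$$

Since $|Q|\le Kq^2$ and $q_\beta<q_0$, there is $Y_2=KY_\beta$ such that $|Q|/(Yq_\beta)\le\beta/4$ and $q_0\le\beta Y/4$ for all $Y\ge Y_2$. In this range Eq. (10) gives $dq_\beta/dY\le-\beta/4$ whenever $q_\beta\ge2/\beta$. Hence $q_\beta\le2/\beta$ for all $Y\ge2Y_2$. There the function $n=\beta q_\beta-1$ satisfies

$$|n|\le1,\qquad \frac{dn}{dY}=-\frac{\beta}{q_\beta}\,n+O(1/Y),\qquad \frac\beta{q_\beta}\ge\frac{\beta^2}2.$$

Integration from $Y/2$ to $Y$ yields

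$$|\beta q_\beta-1|\le K/(\beta^2Y)\qquad\text{for }Y\ge4Y_2. \tag{17}$$

Consequently the limit $A_\beta=\lim_{Y\to\infty}\xi^{1/\beta}/Y$ exists. The variable $\bar Y=\xi^{1/\beta}/A_\beta$ increases with $Y$ and satisfies

$$\ln\bar Y=\ln Y-\int_Y^\infty\Big(\frac1{\beta q_\beta}-1\Big)\frac{dY'}{Y'}. \tag{18}$$

Equations (17) and (18) give

$$\theta_\beta=A_\beta\,\xi^{2-1/\beta}\Big[1+O\Big(\frac1{\beta^2\bar Y}\Big)\Big]\qquad\text{for }\bar Y\ge KY_\beta. \tag{19}$$

Thus the solution (3) with $\Lambda=(At/A_\beta)^\beta$ has the initial condition $A|x|^{2-1/\beta}$. Its density is continuous up to $t=0$, and $\bar Y=|x|^2/[t\chi(x,0)]$.

The key property of the profiles is that, as $\beta\to0$,

$$\ln A_\beta=\beta^{-1}\ln\xi_*-\omega\ln(1/\beta)-C_*+o(1), \tag{20}$$

where

$$C_*=\begin{cases}-I_*-J,&\nu<1,\\ -I_*-\ln2,&\nu=1,\\ (1+\nu)\ln(\gamma W)-I_*,&\nu>1,\end{cases} \tag{21}$$

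and $J$ is defined in Eq. (23). The mechanism differs on the two sides of $\nu=1$.

Let $\nu<1$. Put $Z=\beta^2Y$ and $v_\beta(Z)=\beta q_\beta$. By Eq. (11), $\beta q_0$ tends to $\bar v(Z)=[2Z/(2\gamma-1)]^{1/2}$. By Eq. (15), $v_\beta=\beta q_0\,[1+O(\sqrt Z)]$ for $Z$ below a small fixed $Z_0$. For $Z\ge Z_0$ the function $v_\beta$ stays below $\beta q_0$. It also stays above a positive constant, because the right side of Eq. (10) is positive there when $v_\beta$ is small. The $v_\beta$ are therefore locally equicontinuous on $(0,\infty)$, and every limit as $\beta\to0$ solves

$$Zv\frac{dv}{dZ}=(1-\gamma)v^2+Z(1-v),\qquad v\sim\bar v\ \text{ as }Z\to0. \tag{22}$$

This problem has only one solution. Indeed, for two solutions the difference $v_1^2-v_2^2$ obeys a linear homogeneous equation, whose nonzero solutions behave as $Z^{2-2\gamma}$ near $Z=0$. The difference is $O(Z)$ and $2-2\gamma<1$, so it vanishes. Hence $v_\beta\to v$ locally uniformly, and Eq. (17) lets us pass to the limit in the integral (18).

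Fix a small $Z$. We insert Eqs. (14), (16) and (18) into $\ln A_\beta=\beta^{-1}\ln\xi-\ln\bar Y$ and find

$$\ln A_\beta-\beta^{-1}\ln\xi_*+\omega\ln(1/\beta)=I_*+F(Z)+O(\sqrt Z)+o(1),$$

where

$$F(Z)=\int_Z^\infty\Big(\frac1v-1\Big)\frac{dZ'}{Z'}-\frac2{\bar v(Z)}-\frac\omega2\ln Z.$$

The left side does not depend on $Z$. Therefore the limit

$$J=\lim_{Z\to0}F(Z) \tag{23}$$

exists, and Eq. (20) follows.

Equation (18) also shows that $1/(\beta^2Y)\to V(z)$, locally uniformly in $z=\ln(\beta^2\bar Y)$, where

$$V=1/Z,\qquad z=\ln Z-\int_Z^\infty\Big(\frac1v-1\Big)\frac{dZ'}{Z'}. \tag{24}$$

Here $z$ runs over the whole real line and $V'=-vV$. By Eq. (22), $V$ solves the traveling-wave equation $-V'=V+VV''-\gamma V'^2$, with $V\sim e^{-z}$ as $z\to+\infty$. For $\nu=0$ it is the wave of Ref. [2].

Now let $\nu\ge1$. In this case the edge is governed by the mass balance. Put

$$f=\theta_\beta^{-\gamma},\qquad M=\int_0^\xi\xi'^{\,N-1}f\,d\xi',\qquad h=\frac{\gamma(q_\beta-2)}{Y},\qquad\kappa=\gamma+(N-2\gamma)\beta.$$

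One integration of the density equation, easily checked with Eq. (10), gives

$$\kappa M=\xi^Nf\,(\beta+h). \tag{25}$$

The corresponding quantities for the pure power law are $\bar f=(A_\beta\xi^{2-1/\beta})^{-\gamma}$ and $\bar M=\beta\xi^N\bar f/\kappa\propto\xi^{\kappa/\beta}$. From Eq. (25),

$$\Big|\frac{d\ln(M/\bar M)}{d\ln Y}\Big|=\frac{\kappa h}{\beta(\beta+h)q_\beta}\le\frac{\kappa\gamma}{\beta^2Y}.$$

Since $M/\bar M\to1$ at infinity and $f/\bar f=(Y/\bar Y)^\gamma$, we obtain

$$\frac M{\bar M}=\Big(\frac Y{\bar Y}\Big)^{\gamma}\Big(1+\frac h\beta\Big)=\exp O\Big(\frac1{\beta^2Y}\Big). \tag{26}$$

Choose $Y_1$ with $\beta^{-2}\ll Y_1\ll Y_\beta$. This is possible precisely because $\nu\ge1$. At $Y_1$ we have $\epsilon\to0$, $\beta q_0\to\infty$ and $h/\beta\sim\gamma/\epsilon\to\infty$. Equations (26) and (11) then give the value of $\bar Y$ at this point:

$$\bar Y_1\sim\Big[\frac{\gamma\,q_0(Y_1)\,Y_1^{\gamma-1}}\beta\Big]^{1/\gamma}\sim\begin{cases}\beta^{-2}\ln(1/\beta),&\nu=1,\\ (\gamma W/\beta)^{1+\nu},&\nu>1.\end{cases} \tag{27}$$

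By Eq. (16),

$$\ln A_\beta=\beta^{-1}\ln\xi_*+I(Y_1)-\ln\bar Y_1+o(1).$$

Together with Eqs. (14) and (27), this proves Eq. (20). At $\nu=1$ one has $I(Y_1)=\ln\ln(1/\beta)+\ln2+I_*+o(1)$, so the double logarithms cancel.

The same identity produces the jump. Put $z=\ln(\bar Y/\bar Y_1)$. At $z=0$, Eq. (26) gives $f/\bar f\to0$. Since $f$ is increasing, the same holds for bounded $z<0$. For $z\ge0$ it gives $M(z)/\bar M(0)\to e^{\gamma z}$. The function $M$ is convex in $z$, because $dM/dz=\beta\xi^Nf$ increases. So the derivatives converge as well, and $f/\bar f\to1$ locally uniformly for $z>0$.

We now return to the Cauchy problem, for which we need three standard tools.

The first is Kato's inequality. For two positive classical solutions and $g=(\rho_2-\rho_1)_+$, it states that

$$\partial_tg\le\Delta\,[\Phi(\rho_2)-\Phi(\rho_1)]_+$$

in the sense of distributions. In particular, the integral of $g$ over a ball cannot increase while $\rho_2\le\rho_1$ on the boundary of the ball [8].

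The second is comparison in the whole space: if $\inf\rho_1>0$ and $g=0$ initially, then $g\equiv0$. This follows by the argument of Herrero and Pierre [9]. For $\alpha<1$ close to $1$, the difference $[\Phi(\rho_2)-\Phi(\rho_1)]_+$ is bounded by a multiple of $g^\alpha$. Take a cutoff $\zeta$ at radius $\eta$ with $|\Delta\zeta|\le K\eta^{-2}\zeta^\alpha$. By Hölder's inequality, $G=\int g\zeta$ obeys $\dot G\le\text{const}\cdot\eta^{N(1-\alpha)-2}G^\alpha$. Thus $G=O(\eta^{N-2/(1-\alpha)})$, which tends to zero as $\eta\to\infty$.

The third is a local barrier. If $\chi(x,0)\ge p$ for $|x-x_0|\le\eta$, then in that ball

$$\chi(x,t)\ge\frac{p\,(1-|x-x_0|^2/\eta^2)^2}{1+(4N+16\gamma)\,pt/\eta^2}. \tag{28}$$

Indeed, the right side is a subsolution of Eq. (2) that vanishes on the boundary of the ball.

These tools also give existence and uniqueness. The problems with data $\chi(x,0)+\delta$ are uniformly parabolic. As $\delta\to0$ their solutions decrease to a positive classical solution, by Eq. (28) and interior estimates [10]. This construction preserves radial symmetry and radial monotonicity.

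Fix a small $\delta>0$ and a large observation time $t$, and let $t'\in[0,t]$ be the running time. The power law tangent to the tail at $r=s$ is

$$\chi^*(r)=\frac{s^2}t\Big(\frac sr\Big)^\sigma.$$

Let $\chi_\pm$ be the similarity solutions with $\beta=1/(\sigma+2)$ and initial conditions $e^{\pm\delta}\chi^*$, and let $\rho_\pm$ be their densities. By Eq. (20), their scales at $t'=t$ satisfy

$$\xi_*\Lambda_\pm=\xi_*s\,(e^{\pm\delta}/A_\beta)^\beta=s+\ell\,[\omega\ln\sigma+C_*\pm\delta+o(1)]. \tag{29}$$

The upper bound is immediate. By Eq. (6), $\phi$ is a convex function of $\ln r$ for large $r$, so $e^{-\phi}\le\chi^*$ there. On any bounded set $\chi^*\to\infty$ uniformly as $t\to\infty$, by convexity and because $\sigma\to\infty$. Hence $\chi(x,0)\le e^\delta\chi^*(|x|)$ everywhere, and $\chi\le\chi_+$ at all times.

For the lower bound we replace the initial condition by $\min_{|x'|\le|x|}\chi(x',0)$. This keeps the tail and can only lower the solution. We may therefore assume that $\rho$ is radial and nondecreasing in $r$. Put

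$$L=(2N+2)(1+\nu)+5,\qquad r_\pm=s\,\sigma^{\pm L/\sigma},\qquad\eta=s/\sigma^2,$$

so that $\chi^*(r_\pm)=(s^2/t)\,\sigma^{\mp L}$.

In the window $r_-\le r\le r_++\eta$ the tail agrees with its tangent. To see this, let $u(r)=\ln\sigma(r)/\sigma(r)$. Equation (6) gives $du/d\ln r\to0$, so $u(r)/u(s)\to1$ in the window, whose width in $\ln r$ is $O(u(s))$. Equation (6) also gives $d^2\phi/d(\ln r)^2=o(u^{-2})$. By Taylor's formula, $\chi(r,0)/\chi^*(r)\to1$ uniformly in the window.

At the outer end of the window all three solutions are nearly static. For $\chi$ we use Eq. (28) with $p=[1-o(1)]\chi^*(r_+)$, for which $pt/\eta^2\le\sigma^{4-L}\to0$. For $\chi_\pm$ we use Eq. (19), which applies because $\bar Y\ge e^{-\delta}\sigma^L\gg Y_\beta$. Uniformly in $t'\le t$, we get

$$\chi(r_+,t')\ge[1-o(1)]\,\chi^*(r_+),\qquad\chi_\pm(r_+,t')=[1+o(1)]\,e^{\pm\delta}\chi^*(r_+). \tag{30}$$

Thus $\rho\le\rho_-$ on the sphere $r=r_+$ at all times up to $t$. Initially $\rho\le\rho_-$ also holds for $r_-\le r\le r_+$, while for $r\le r_-$ we have $\rho\le2(t/s^2)^\gamma\sigma^{-\gamma L}$. Kato's inequality gives

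$$\int_{|x|<r_+}(\rho-\rho_-)_+(x,t)\,dx\le Ks^N(t/s^2)^\gamma\sigma^{-\gamma L}.$$

Monotonicity turns this into a pointwise bound. For $r\le r_+-\eta$, the shell $r\le|x|\le r+\eta$ has volume at least $\eta^N/K$. On this shell $\rho-\rho_-\ge\rho(r,t)-\rho_-(r+\eta,t)$. Hence

$$\rho(r,t)\le\rho_-(r+\eta,t)+K\sigma^{2N-\gamma L}(t/s^2)^\gamma.$$

We also have $\gamma L\ge2N+2$ and $\rho_-\ge(t/\Lambda_-^2)^\gamma\ge(t/s^2)^\gamma/K$. Combining the lower and upper bounds, we conclude that the original solution satisfies

$$(1-K\sigma^{-2})\,\chi_-(|x|+\eta,t)\le\chi(x,t)\le\chi_+(|x|,t),\qquad|x|\le r_+-\eta. \tag{31}$$

All four statements now follow, because $\delta$ is arbitrary.

For (i), take $x=0$ in Eq. (31). Since $\theta_\beta(\eta/\Lambda_-)=1-O(\sigma^{-4})$, we get

$$\xi_*\Lambda_-\,[1-O(\sigma^{-2})]\le R\le\xi_*\Lambda_+.$$

With Eq. (29), this is Eq. (8). By continuous dependence and monotonicity, $\theta_\beta\to\theta_0$ uniformly on $[0,\infty)$. This gives the shape of the core, since $R<r_+-\eta$ and the upper bound holds for all $x$.

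For (ii) and (iii), take $|x|=s+\ell y$ with $y=O(\ln\sigma)$. The solutions $\chi_\pm$ then have $\ln\bar Y=y\mp\delta+o(1)$ and $t\chi_\pm=|x|^2/Y$. The shift $\eta=\ell/\sigma$ is negligible. So Eq. (24) gives (ii). The jump at $\bar Y_1$, with Eq. (27), gives (iii).

For (iv), note that any $|x|\ge r_+(t)$ equals $r_+(t'')$ for some $t''\ge t$. We apply Eq. (30) and the bound $\chi\le\chi_+$ with observation time $t''$ and running time $t$. This completes the proof.

Let us make the law explicit. For the tail $\chi(x,0)\simeq c\exp(-k|x|^m)$, Eqs. (7) and (8) give

$$kR^m=\tau+\Big(\omega-\frac2m\Big)\ln\tau+\ln\big(c\,k^{2/m}m^\omega\big)+C_*+o(1). \tag{32}$$

The central temperature follows from $T(0,t)^{1+\nu}=R^2/(\xi_*^2t)$. For an exponential tail, the $\ln\ln t$ term retards the core when $\nu<1$, vanishes at $\nu=1$, and advances the core when $\nu>1$.

At $\nu=0$, Eq. (22) is solved by $v=1-e^{-\zeta}$, $Z=\zeta-1+e^{-\zeta}$. Using $e^{-\zeta}=1-dZ/d\zeta$ and $2/\bar v=2/\zeta+\frac13+O(\zeta)$ in Eq. (23), we find $J=-B-\frac43-\frac13\ln2$. Here

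$$B=1+\int_0^1\Big(\frac2{\zeta^2}+\frac2{3\zeta}-\frac1Z\Big)d\zeta+\int_1^\infty\Big(\frac1\zeta-\frac1Z\Big)d\zeta$$

is the constant of Ref. [2].

For a slab, $\theta_0=\cos^2\psi$ with $\psi=\xi/\sqrt2$, and Eq. (13) integrates to

$$I=\frac43\,\frac{\tan\psi}{1+\psi\tan\psi}\int_0^\psi(1+\psi'\tan\psi')\,d\psi'+\frac23\ln\cos\psi.$$

Hence $I_*=\frac43-\ln2-\frac23\ln\pi$ and $C_*=B+\frac23\ln4\pi$. Equation (32) with $m=1$ is then exactly Eq. (5), which is thereby proved.

For a cylinder, $\theta_0=(1-\xi^2/8)^2$, $q_0^2=4+2Y$ and

$$I=\frac23\Big[1-\frac2{q_0}+\ln\frac{q_0+2}4\Big].$$

Hence $I_*=\frac23-\ln2$ and $C_*=B+\frac23+\frac43\ln2$. A channel heated by a Gaussian beam, $T(x,0)\simeq ce^{-k|x|^2}$, therefore cools according to

$$8kt\,T(0,t)=\ln t+\tfrac13\ln\ln t+\ln(ck)+B+\tfrac23+\tfrac83\ln2+o(1).$$

The transition point can be checked independently. For $N=1$ and $\nu=1$, the mass coordinate $y$ turns Eq. (1) into the linear heat equation [11]. The profile $T(x,0)=ce^{-k|x|}$ becomes $c/(1+ck|y|)$, and the heat kernel gives

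$$k\sqrt{\pi t}\;T(0,t)=\tfrac12\ln t+\ln(2ck)-\tfrac12\gamma_E+o(1),$$

where $\gamma_E$ is Euler's constant. There is no $\ln\ln t$ term, as Eq. (32) requires.

In conclusion, the logarithmic expansion of a hot bubble obeys a single law, Eq. (8), for all dimensions, all $\nu>-1$ and all tails satisfying Eq. (6). The tail enters only through $s$ and $\ell$, and the dimension enters the bracket only through $C_*$. The exponent $\nu=1$ separates bubbles bounded by a traveling wave from bubbles bounded by a jump. These are results about the reduced equation (1). Anisotropic tails and the full gasdynamic equations are not covered.
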